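# Spherical functions of Grassmannians over arbitrary finite rings, and multiplicity-free induction in group extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a finite projective module over any finite ring. We show that $\operatorname{Aut}M$ acts without multiplicity on each orbit of direct summands. We label the irreducible constituents by modules and give closed formulas for their dimensions and spherical functions. This yields analogs of the $q$-Johnson, $q$-Hamming and nonbinary $q$-Johnson schemes for all finite abelian groups. We also extend the decomposition theorem of Ceccherini-Silberstein, Scarabotti and Tolli to arbitrary group extensions and arbitrary inducing representations.

## 1. Introduction

### 1.1 Previous results

Ceccherini-Silberstein, Scarabotti and Tolli [CST] decompose the permutation representation on $(H\ltimes A)/(K\ltimes C)$ for $A$ abelian. They reduce the Gelfand property and the spherical functions to those of the little-group pairs. They then treat the nonbinary $q$-Johnson scheme, an orbit of a maximal parabolic subgroup of $\mathrm{GL}_n(\mathbb F_q)$ on a Grassmannian, and recover Dunkl's formulas [Du]. Their Section 9 poses four problems.

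* **(P1)** Treat arbitrary extensions and arbitrary inducing representations.
* **(P2)–(P4)** Decide whether the $q$-Johnson, $q$-Hamming and nonbinary $q$-Johnson schemes have analogs in which vector spaces are replaced by finite abelian $p$-groups.

The best results I know in these directions are as follows.

* **Fields.** The spherical functions are due to Delsarte [De] and Dunkl [Du]; see also Kurihara [Ku].
* **Free modules over chain rings** such as $\mathbb Z/p^\ell$. The Grassmann representations were decomposed by Hill [Hi] and by Bader and Onn [BO], who also computed their Fourier transform. Onn and Stokman [OS] found the dimensions. Lavi [La] recently found the spectra of all inclusion graphs between two ranks.
* **Matrices.** Watanabe [Wa] computed the eigenmatrix of the bilinear forms scheme over Galois rings of length two.
* **General modules.** Anil Kumar [AK] proved multiplicity-freeness for automorphism orbits of *elements* of abelian $p$-groups. Crisp, Meir and Onn [CMO] attach functors to the irreducible representations of automorphism groups of modules. Our labels are in the same spirit.
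* **Nonabelian normal subgroups.** Scarabotti [Sc] treats a large class of permutation representations of wreath products.

### 1.2 Notation

Let $R$ be a finite ring with identity, not necessarily commutative. Modules are finite right $R$-modules. Let $S_1,\dots,S_k$ be the simple modules, and put $q_i=|\operatorname{End}S_i|$.

For a module $L$, let $t(L),s(L),c(L)\in\mathbb N^k$ be the multiplicity vectors of the semisimple modules
$$L/\operatorname{rad}L,\qquad \operatorname{soc}L,\qquad \operatorname{soc}L/(\operatorname{soc}L\cap\operatorname{rad}L).$$
Vectors are compared coordinatewise, so $c(L)\le t(L)$ and $c(L)\le s(L)$. We put $\mathbf 1=(1,\dots,1)$. The numbers of homomorphisms, surjections and automorphisms are written $\hom$, $\operatorname{sur}$ and $\operatorname{aut}$.

Put $(x;q)_m=\prod_{j=0}^{m-1}(1-xq^j)$ and $(x;q)_{-1}=(1-x/q)^{-1}$. For integer vectors $a,b$ put
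$$[a]_b=\prod_i(q_i^{a_i};q_i)_{b_i},\qquad\text{so that}\qquad [a]_{b+b'}=[a]_b\,[a+b]_{b'}.$$
Finally, put $\mu(J)=\prod_i(-1)^{d_i}q_i^{\binom{d_i}2}$ if $J\cong\bigoplus_i S_i^{d_i}$, and $\mu(J)=0$ if $J$ is not semisimple.

### 1.3 Results

Let $M=U\oplus W$ be a projective module, and let $G=\operatorname{Aut}M$. Let $X$ be the set of direct summands of $M$ isomorphic to $U$. Put $u=t(U)$, $w=t(W)$ and $n=u+w$. Call a module $I$ **admissible** if
$$t(I)\le w\qquad\text{and}\qquad s(I)\le u.$$

**Theorem A.**

1. The $G$-orbit of $(x,y)\in X\times X$ is determined by the isomorphism class of $N(x,y)=M/(x+y)$. The classes that occur are the cokernels of maps $U\to W$. In particular, $(G,\operatorname{Stab}U)$ is a symmetric Gelfand pair.

2. We have $\mathbb C[X]=\bigoplus_I V_I$, with one irreducible constituent for each isomorphism class of admissible modules. As $U$ varies, the isomorphism class of $V_I$ depends only on $M$ and $I$, and it determines $I$.

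For an admissible $I$, write $t,s,c$ for $t(I),s(I),c(I)$.

3. The dimension of $V_I$ is
$$d_I=\frac{\hom(M,I)}{\operatorname{aut}(I)}\;[t+s-\mathbf 1-n]_{\mathbf 1}\;[-n]_{t+s-c-\mathbf 1}.$$

4. Put $e(J)=t-t(I/J)$. The spherical function of $V_I$, at a pair with $N(x,y)\cong N$, is
$$\varphi_I(N)=\frac1{[-u]_s}\sum_{J\le\operatorname{soc}I}\frac{\mu(J)}{\hom(U,J)}\,[t-e(J)-w]_{e(J)}\,[t+s-c-\mathbf 1-n]_{c-e(J)}\,\frac{\operatorname{sur}(N,I/J)}{\operatorname{sur}(W,I/J)}.$$

5. For every quotient $L$ of $W$, the operator $C_L$ with matrix entries $\operatorname{sur}(N(x,y),L)$ acts on $V_I$ by the scalar
$$\lambda_L(I)=|X|\,\frac{\operatorname{sur}(W,L)^2}{\operatorname{sur}(M,L)}\cdot\frac{\operatorname{sur}(L,I)}{\operatorname{sur}(W,I)}\cdot\frac{[-u]_s}{[t(L)-n]_s}.$$

**Corollary B.** Let $A_0,A_1$ be any finite abelian groups, and let $B_j$ be a direct summand of $A_j$. Consider the triples $(U_0,U_1,\Psi)$, where $U_j$ is a direct summand of $A_j$ isomorphic to $B_j$ and $\Psi\in\operatorname{Hom}(U_1,A_0/U_0)$. The natural action of
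$$(\operatorname{Aut}A_0\times\operatorname{Aut}A_1)\ltimes\operatorname{Hom}(A_1,A_0)$$
on these triples gives a symmetric Gelfand pair. Its constituents, dimensions and spherical functions are given by Theorem A for the ring $R=\{r\in\operatorname{End}(A_0\oplus A_1):rA_0\subseteq A_0\}$.

This answers (P4) affirmatively. The cases $A_0=0$ and $B_0=0$ answer (P2) and (P3). Some restriction on the subgroups is necessary (§7.3). I do not classify all multiplicity-free orbits of subgroups that are not summands.

**Theorem C**, stated in §8, answers (P1) and contains the general decomposition theorem of [CST]. It is a direct application of Clifford–Mackey theory.

The main contribution is Theorem A. Dunkl's scheme is the case where $R$ is the ring of triangular $2\times2$ matrices over a field, and the spaces of [BO, OS, La] are the case where $R$ is a chain ring. To my knowledge the decomposition and the formulas are new for general $R$, and already for summands of a general abelian $p$-group. Section 7.2 makes the matrix case explicit for chain rings of every length.

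The operators $C_L$ generalize the cellular basis of [BO]. Surjection counts combined with Möbius inversion are familiar from the moment method for random modules [SW]. The additional ingredient here is a family of test vectors $\xi_I$ on which these operators can be computed exactly.

## 2. Preliminaries

We use three standard identities [GR, Ch. 1]. The first and third are forms of the $q$-binomial theorem, and the second is the $q$-Chu–Vandermonde sum.
$$\sum_d(-1)^dq^{\binom d2}\binom md_q z^d=(z;q)_m,\tag{Q1}$$
$$\sum_d(-1)^dq^{\binom d2}\binom md_q z^d\,\frac{(a;q)_d}{(az;q)_d}=\frac{(z;q)_m}{(az;q)_m}\quad\text{if }(az;q)_m\ne0,\tag{Q2}$$
$$\sum_d\binom md_q b^d\,(a;q)_d\,(b;q)_{m-d}=(ab;q)_m.\tag{Q3}$$

The submodule lattice of $\bigoplus_i S_i^{m_i}$ is the product of the subspace lattices of the spaces $\mathbb F_{q_i}^{m_i}$. So (Q1) with $z=1$ gives, for every module $L$,
$$\sum_{J\le L}\mu(J)=\begin{cases}1&L=0,\\0&L\neq0.\end{cases}\tag{1}$$

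**Lemma 1.** Let $P$ be projective.

(a) We have $\operatorname{sur}(P,L)=\hom(P,L)\,[-t(P)]_{t(L)}$. This is nonzero exactly when $t(L)\le t(P)$. If $J$ is semisimple, then $\hom(P,J)=\prod_iq_i^{t_i(P)t_i(J)}$.

(b) Any two surjections $P\to L$ differ by an automorphism of $P$.

(c) Two maps $U\to W$ with isomorphic cokernels lie in the same orbit of $D=\operatorname{Aut}U\times\operatorname{Aut}W$.

*Proof.* (a) The reduction map $\operatorname{Hom}(P,L)\to\operatorname{Hom}(P/\operatorname{rad}P,L/\operatorname{rad}L)$ is onto. By Nakayama's lemma, a map is surjective exactly when its reduction is. The proportion of surjections among linear maps $\mathbb F_q^m\to\mathbb F_q^l$ is $(q^{-m};q)_l$. The last claim holds because maps to $J$ kill $\operatorname{rad}P$.

(b) Given a surjection $f$, write $P=P'\oplus P''$, where $f|_{P'}$ is a projective cover and $f(P'')=0$. Projective covers are unique up to isomorphism over $L$. By Krull–Schmidt, $P''$ is also unique up to isomorphism.

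(c) Apply (b) to $W$ to make the two images equal. Then apply (b) to $U$. ∎

Call a character $\psi$ of the additive group $\operatorname{Hom}(U,L)$ **generic** if it is nontrivial on $\operatorname{Hom}(U,J)$ for every nonzero submodule $J\le L$.

**Lemma 2.** Generic characters exist exactly when $s(L)\le u$, and they then form a single $\operatorname{Aut}U$-orbit. For a generic $\psi$ and any $J\le L$,
$$\sum_{h:U\to L,\ h(U)=J}\psi(h)=\mu(J).\tag{2}$$

*Proof.* Since $U$ is projective, $\operatorname{Hom}(U,J+J')=\operatorname{Hom}(U,J)+\operatorname{Hom}(U,J')$. So every character $\psi$ has a largest submodule $K_\psi$ such that $\psi$ is trivial on $\operatorname{Hom}(U,K_\psi)$. By (1) and (Q1), the number of characters with $K_\psi=0$ is
$$\sum_{J\le L}\mu(J)\frac{\hom(U,L)}{\hom(U,J)}=\hom(U,L)\,[-u]_{s(L)}.$$
This proves the first claim.

Let $U^*=\operatorname{Hom}_R(U,R)$, a projective left module. Since $\operatorname{Hom}(U,L)=L\otimes_RU^*$, characters of this group correspond to $R$-maps from $U^*$ to the character group $\widehat L$. A character is trivial on $\operatorname{Hom}(U,J)$ exactly when the corresponding map has image in $J^\perp$. Thus generic characters correspond to surjections $U^*\to\widehat L$. Transitivity follows from Lemma 1(b) for left modules.

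Finally, sum both sides of (2) over all $J\le J_0$. Both sums equal $1$ if $J_0=0$ and $0$ otherwise. So (2) follows by induction on $J$. ∎

## 3. Orbits on pairs

By Krull–Schmidt, $G$ is transitive on $X$. For $\phi:U\to W$, let $\Gamma_\phi\in X$ be its graph.

Let $y\in X$. The images of $U$ and $y$ in $M/\operatorname{rad}M$ are isomorphic, so they have a common complement. Indeed, it suffices to check this for two proper subspaces of equal dimension in a vector space. There one adjoins a vector lying outside both and continues by induction.

This complement is the graph of a map $W/\operatorname{rad}W\to U/\operatorname{rad}U$. Lift it to a map $W\to U$, with graph $W'$. Then $M=U\oplus W'$. Nakayama's lemma gives $M=y+W'$, and this sum is direct by counting.

An automorphism that fixes $U$ and takes $W'$ to $W$ therefore takes $(U,y)$ to some pair $(U,\Gamma_\phi)$. We have $N(U,\Gamma_\phi)\cong\operatorname{coker}\phi$. By Lemma 1(c), the invariant $N$ classifies the orbits on $X\times X$, and these orbits correspond to the $D$-orbits on $\operatorname{Hom}(U,W)$.

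Since $N(x,y)=N(y,x)$, every orbit is symmetric. Hence $\mathbb C[X]$ is multiplicity-free. This proves **A(1)**.

**Lemma 3.** The number of constituents of $\mathbb C[X]$ is at most the number of isomorphism classes of admissible modules.

*Proof.* The number of constituents equals the number of $D$-orbits on $\operatorname{Hom}(U,W)$. By the Fourier transform, it also equals the number of $D$-orbits on the characters of this group.

Given such a character $\chi$, put $I=W/K_\chi$. Then $\chi(\phi)=\psi(\omega\phi)$, where $\omega:W\to I$ is the quotient map and $\psi$ is a generic character of $\operatorname{Hom}(U,I)$. So $I$ is admissible. By Lemmas 1(b) and 2, its isomorphism class determines the orbit of $\chi$. ∎

## 4. The constituents

Write $I\preceq L$ if $I$ is isomorphic to a quotient of $L$. For $L\preceq W$, define a $G$-map
$$T_L:\mathbb C[X]\to\mathbb C[\operatorname{Sur}(M,L)],\qquad (T_L\xi)(f)=\sum_{x\subseteq\ker f}\xi(x).$$
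Then $C_L=T_L^*T_L$. We write $f_U$ and $f_W$ for the restrictions of $f$.

For an admissible $I$, choose a surjection $\omega:W\to I$ and a generic character $\psi$ of $\operatorname{Hom}(U,I)$. Define $\xi_I\in\mathbb C[X]$ by
$$\xi_I(\Gamma_\phi)=\psi(-\omega\phi),\qquad \xi_I(x)=0\ \text{ if $x$ is not of the form $\Gamma_\phi$}.$$
Different choices give $G$-conjugate vectors.

**Lemma 4.** If $f_W$ is surjective and $\omega=pf_W$ for some $p:L\to I$, then
$$(T_L\xi_I)(f)=\frac{\hom(U,W)}{\hom(U,L)}\,\psi(pf_U).$$
Otherwise $(T_L\xi_I)(f)=0$. In particular, $T_I\xi_I\ne0$, and $T_L\xi_I=0$ unless $I\preceq L$.

*Proof.* We have $\Gamma_\phi\subseteq\ker f$ exactly when $f_W\phi=-f_U$. Since $f$ is onto and $U$ is projective, this equation is solvable exactly when $f_W$ is onto. Its solutions then form a coset of $\operatorname{Hom}(U,\ker f_W)$, a group of order $\hom(U,W)/\hom(U,L)$.

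Composition with $\omega$ maps this group onto $\operatorname{Hom}(U,\omega(\ker f_W))$. Since $\psi$ is generic, the sum over the coset vanishes unless $\omega(\ker f_W)=0$. In that case $\omega=pf_W$ for a unique $p$, which is surjective, and every term equals $\psi(pf_U)$. ∎

*Proof of A(2).* Since $T_I\xi_I\neq0$, we can choose a constituent $V_I$ such that $\xi_I$ has a nonzero component in $V_I$ and $T_IV_I\ne0$. By multiplicity-freeness, $\ker T_L$ is a sum of constituents. So Lemma 4 gives:

$(*)$ If $\xi_I$ has a nonzero component in a constituent $V$, and $T_LV\ne0$, then $I\preceq L$.

If $V_I=V_{I'}$, then $(*)$ gives $I\preceq I'\preceq I$, so $I\cong I'$. By Lemma 3, the $V_I$ exhaust the constituents.

Suppose $\xi_I$ has a nonzero component in $V_{I'}$ and $T_IV_{I'}\neq0$. Then $(*)$ again gives $I\preceq I'\preceq I$. So $V_I$ is uniquely defined, and
$$T_I\text{ kills every component of }\xi_I\text{ except the one in }V_I.\tag{3}$$

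*Independence of $U$.* The set $X$ depends only on the vector $u$, and $I$ is admissible exactly when $s(I)\le u\le n-t(I)$. So it suffices to compare two vectors $u\le u'$. Write
$$M=U\oplus Z\oplus W',\qquad W=Z\oplus W',\qquad U'=U\oplus Z.$$
Choose a surjection $\omega':W'\to I$ and a generic $\psi$ on $\operatorname{Hom}(U,I)$. Put $\omega=(0,\omega')$ and $\psi'(h)=\psi(h|_U)$. Then $\psi'$ is generic on $\operatorname{Hom}(U',I)$.

By Lemma 4, on the support of $T_I\xi_I$ the function $T'_I\xi'_I$ is a positive multiple of $T_I\xi_I$. So these two functions are not orthogonal. By (3), they lie in irreducible subspaces isomorphic to $V_I$ and $V'_I$. Hence $V_I\cong V_I'$.

*The representation determines $I$.* The group $\operatorname{Hom}(U,W)$ embeds in $G$ as a group of block unipotent maps. It acts on $\xi_I$ by the character $\phi\mapsto\psi(\omega\phi)$, so this character occurs in $V_I$.

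Suppose $V_I$ embeds in $\mathbb C[\operatorname{Sur}(M,L)]$. Then this character is trivial on the stabilizer $\operatorname{Hom}(U,\ker f_W)$ of some $f$. Thus $\omega(\ker f_W)=0$, and $I$ is a subquotient of $L$.

Every $V_{I'}$, from any Grassmannian of $M$, embeds in $\mathbb C[\operatorname{Sur}(M,I')]$. So if $V_I\cong V_{I'}$, each of $I$ and $I'$ is a subquotient of the other, and $I\cong I'$. ∎

## 5. The eigenvalues

For a quotient $Q$ of $M$, put
$$\nu(Q)=\frac{\operatorname{sur}(W,Q)}{\operatorname{sur}(M,Q)}=\frac{[-w]_{t(Q)}}{\hom(U,Q)\,[-n]_{t(Q)}}.\tag{4}$$
By Lemma 1(b) and double counting, the kernel of any surjection $M\to Q$ contains exactly $|X|\,\nu(Q)$ elements of $X$.

*Proof of A(5).* Let $\lambda$ be the eigenvalue of $C_L$ on $V_I$. By (3),
$$T_IC_L\xi_I=\lambda\,T_I\xi_I.$$
Evaluate this at $f_0=(0,\omega):U\oplus W\to I$. The right side is $\lambda\hom(U,W)/\hom(U,I)$. The left side is
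$$\sum_{f\in\operatorname{Sur}(M,L)}\#\{x\in X:x\subseteq\ker f\cap\ker f_0\}\cdot(T_L\xi_I)(f).$$

By Lemma 4, the contributing $f$ are given by a pair of surjections $(f_W,p)$ with $pf_W=\omega$, together with an arbitrary $f_U$. By Lemma 1(b), the number of such pairs is $\operatorname{sur}(W,L)\operatorname{sur}(L,I)/\operatorname{sur}(W,I)$.

Fix such a pair and put $h=pf_U$. Each $h\in\operatorname{Hom}(U,I)$ arises from $\hom(U,L)/\hom(U,I)$ maps $f_U$. The submodule $\ker f\cap\ker f_0$ is the kernel of
$$(f,\;pf-f_0):\ v+v'\longmapsto(f_Uv+f_Wv',\;hv)\qquad(v\in U,\ v'\in W).$$
The image of this map is $L\oplus h(U)$, because $f_W$ is onto. Therefore
$$\lambda=|X|\,\frac{\operatorname{sur}(W,L)\operatorname{sur}(L,I)}{\operatorname{sur}(W,I)}\sum_{h:U\to I}\psi(h)\,\nu(L\oplus h(U)).$$

By (2), the last sum equals $\sum_{J\le\operatorname{soc}I}\mu(J)\,\nu(L\oplus J)$. Put $l=t(L)$. By (4) and (Q2), it equals
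$$\nu(L)\prod_i\sum_d(-1)^dq_i^{\binom d2}\binom{s_i}d_{q_i}q_i^{-u_id}\,\frac{(q_i^{l_i-w_i};q_i)_d}{(q_i^{l_i-n_i};q_i)_d}=\nu(L)\,\frac{[-u]_s}{[l-n]_s}.$$
No denominator vanishes, since $l+s\le n$. This gives $\lambda=\lambda_L(I)$. ∎

## 6. Dimensions and spherical functions

Fix an admissible $I$. In this section $d_I$ and $\varphi_I$ denote the expressions in A(3) and A(4). Define
$$\widetilde C_L=\frac{C_L}{|X|\operatorname{sur}(W,L)\,\nu(L)},\qquad F=\sum_{J\le I}\mu(J)\,[t(I/J)-n]_{s-\mathbf 1}\;\widetilde C_{I/J}.$$

**Step 1: $F$ is a multiple of the orthogonal projection $E_I$ onto $V_I$.**

Let $I'$ be admissible, and put $s'=s(I')$. The number $\operatorname{sur}(I/J,I')$ counts the surjections $I\to I'$ that kill $J$. So by A(5), the eigenvalue of $F$ on $V_{I'}$ is
$$\frac{[-u]_{s'}}{\operatorname{sur}(W,I')}\sum_{p\in\operatorname{Sur}(I,I')}\ \sum_{J\le\ker p}\mu(J)\,\frac{[t(I/J)-n]_{s-\mathbf 1}}{[t(I/J)-n]_{s'}}.\tag{5}$$
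We claim that the inner sum vanishes whenever $Z=\ker p$ is nonzero.

*Case 1: $Z_0=Z\cap\operatorname{rad}I\neq0$.* The vector $t(I/J)$ depends only on $J+Z_0$. For $Z_0\le Y\le Z$, put $m(Y)=\sum_{J+Z_0=Y}\mu(J)$. By (1),
$$\sum_{Z_0\le Y'\le Y}m(Y')=\sum_{J\le Y}\mu(J)=0.$$
By induction every $m(Y)$ is zero, so the inner sum vanishes. (This is Weisner's argument.)

*Case 2: $Z\cap\operatorname{rad}I=0$.* Then $Z$ embeds in $I/\operatorname{rad}I$, so it is a semisimple direct summand of $I$. Put $z=t(Z)$. We have $s'=s-z$, and $t(I/J)=t-t(J)$ for $J\le Z$.

The inner sum now factors over $i$. Choose $i$ with $z_i\ge1$ and drop the index. The corresponding factor is
$$\sum_d(-1)^dq^{\binom d2}\binom zd_q\,(q^{\,t-n+s-z-d};q)_{z-1}.$$
The Pochhammer symbol is a polynomial in $q^{-d}$ of degree less than $z$. By (Q1), the monomial $q^{-jd}$ contributes $(q^{-j};q)_z$, which is zero for $0\le j<z$. This proves the claim.

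Only isomorphisms $p$ remain in (5). Hence
$$F=\gamma E_I,\qquad \gamma=\frac{\operatorname{aut}(I)\,[-u]_s}{\operatorname{sur}(W,I)\,[t+s-\mathbf 1-n]_{\mathbf 1}}\neq0.$$

**Step 2: the matrix of $E_I$.**

Let $J\le\operatorname{soc}I$. Then $e=e(J)$ is the multiplicity vector of the image of $J$ in $I/\operatorname{rad}I$, so $0\le e\le c$. By (4),
$$\frac{[t-e-n]_{s-\mathbf 1}}{\nu(I/J)}=\frac{\hom(U,I)}{\hom(U,J)}\cdot\frac{[-n]_{t+s-e-\mathbf 1}}{[-w]_{t-e}}.$$
We also have
$$[-n]_{t+s-e-\mathbf 1}=[-n]_{t+s-c-\mathbf 1}\,[t+s-c-\mathbf 1-n]_{c-e},\qquad [-w]_t=[-w]_{t-e}\,[t-e-w]_e.$$
Substitute these into $F/\gamma$, and use $\operatorname{sur}(W,I)\hom(U,I)=\hom(M,I)\,[-w]_t$. The result is
$$E_I(x,y)=\frac{d_I}{|X|}\,\varphi_I(N(x,y)).\tag{6}$$

**Step 3: $\varphi_I(W)=1$.**

For $N=W$, the sum in A(4) factors over $i$, so we drop the index. Put $Z=\operatorname{soc}I\cap\operatorname{rad}I$ and $m=s-c=\dim Z$. The number of subspaces $J\le\operatorname{soc}I$ with $\dim(J\cap Z)=j$ and $e(J)=e$ is
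$$\binom mj_q\binom ce_q\,q^{e(m-j)}.$$
For each of them,
$$\frac{\mu(J)}{\hom(U,J)}=(-1)^{j+e}q^{\binom j2+\binom e2+je-u(j+e)}.$$
By (Q1), summing over $j$ leaves
$$(q^{-u};q)_m\sum_e(-1)^eq^{\binom e2+e(m-u)}\binom ce_q(q^{t-e-w};q)_e\,(q^{t+m-1-n};q)_{c-e}.$$

Put $a=q^{w+1-t}$ and $b=q^{t+m-1-n}$. Then $ab=q^{m-u}$, and
$$(-1)^eq^{\binom e2}(q^{t-e-w};q)_e=a^{-e}(a;q)_e.$$
By (Q3), the sum over $e$ is $(q^{m-u};q)_c$. The total is therefore $(q^{-u};q)_s$, which cancels the prefactor in A(4).

Since $N(x,x)\cong W$, taking the trace in (6) gives $\dim V_I=d_I$. Then (6) says that $\varphi_I$ is the spherical function of $V_I$. This proves **A(3)** and **A(4)**, and completes the proof of Theorem A. ∎

## 7. Applications

### 7.1 Proof of Corollary B

Let $V$ be a finite abelian group, $R\subseteq\operatorname{End}V$ a subring, and $\epsilon\in R$ an idempotent. Both $\epsilon V\le V$ and $\epsilon R\le R$ have stabilizer $\{g:(1-\epsilon)g\epsilon=0\}$ in $R^\times=\operatorname{Aut}(R_R)$. So the $R^\times$-orbit of $\epsilon V$ is the space $X$ of Theorem A, with $M=R$ and $U=\epsilon R$.

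Now take $V=A_0\oplus A_1$ and $R$ as in the corollary. Then $R^\times$ is the stated semidirect product. As in [CST], identify a triple equivariantly with the subgroup
$$\{a_0+a_1:\ a_1\in U_1,\ a_0\in\Psi(a_1)\}.$$
The action on pairs $(U_0,U_1)$ is transitive by Krull–Schmidt. Since $U_0$ and $U_1$ are summands, every $\Psi$ is induced by a map $A_1\to A_0$. So the triples form the orbit of $B_0\oplus B_1$, which is the image of a block-diagonal idempotent of $R$. ∎

The same observation extends Dunkl's decomposition from maximal parabolic subgroups to **all** parabolic subgroups of $\mathrm{GL}_n(\mathbb F_q)$. Take $R$ to be the ring of block triangular matrices. By the Bruhat decomposition, every orbit on a Grassmannian contains a coordinate subspace, which is the image of a diagonal idempotent.

### 7.2 Chain rings

Let $\mathfrak o$ be a finite commutative chain ring of length $\ell$, with uniformizer $\varpi$ and residue field $\mathbb F_q$. The *shape* of a module $Y$ is the sequence $y_j=\dim\varpi^{j-1}Y/\varpi^jY$. Put $\operatorname{rk}Y=y_1$.

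**Free Grassmannians.** Take $R=\mathfrak o$, $M=\mathfrak o^n$ and $I=Y$. Then $t=s=y_1$ and $c=y_1-y_2$, so A(3) gives the formula of [OS]:
$$\dim V_Y=\frac{|Y|^n}{\operatorname{aut}(Y)}\,(1-q^{2y_1-1-n})\,(q^{-n};q)_{y_1+y_2-1}.$$
Over any $R$, if $L$ is projective, then $C_L/\operatorname{aut}(L)$ is the Gram matrix of the inclusion matrix between two Grassmannians. Thus A(5) extends the two-rank spectra of [La] to every finite ring.

**Dunkl's scheme over $\mathfrak o$.** Let $R$ be the ring of triangular $2\times 2$ matrices over $\mathfrak o$. Its modules are the linear maps $\alpha:Y_0\to Y_1$. Take
$$M=(\mathfrak o^{n_0}\hookrightarrow\mathfrak o^{n_0+n_1}),\qquad U=(\mathfrak o^{u_0}\hookrightarrow\mathfrak o^{u_0+u_1}).$$
Here $t(\alpha)=(\operatorname{rk}Y_0,\operatorname{rk}\operatorname{coker}\alpha)$ and $s(\alpha)=(\operatorname{rk}\ker\alpha,\operatorname{rk}Y_1)$. So the constituents correspond to the isomorphism classes of maps with
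$$\operatorname{rk}Y_0\le n_0-u_0,\quad \operatorname{rk}\operatorname{coker}\alpha\le n_1-u_1,\quad \operatorname{rk}\ker\alpha\le u_0,\quad\operatorname{rk}Y_1\le u_1.$$

Over a field, $\alpha$ is determined by the dimensions of its kernel, cokernel and image. These are the three indices in [CST, §8]. For attenuated spaces ($u_0=0$), the labels are embeddings $Y_0\le Y_1$. Classifying these in all ranks is a wild problem for $\ell\ge7$ [RS], which explains the use of modules as labels.

**Matrices.** Take $u_0=0$, $u_1=n_1=a$ and $n_0=b$, so that $X=\operatorname{Hom}(\mathfrak o^a,\mathfrak o^b)$. The labels are the identity maps of modules $Y$ with $y_1\le\min(a,b)$. For these, $c=0$ and the socle is $(0\to\operatorname{soc}Y)$.

At the pair $(0,\phi)$, the surjection ratio in A(4) is the probability that a random surjection $\mathfrak o^b\to Y$ maps $\operatorname{im}\phi$ into $J$. Hence
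$$\varphi_Y(\phi)=\frac1{(q^{-a};q)_{y_1}}\sum_{J\le\operatorname{soc}Y}\frac{\mu(J)}{|J|^{a}}\,\frac{\operatorname{sur}(\operatorname{coker}\phi,\,Y/J)}{\operatorname{sur}(\mathfrak o^b,\,Y/J)}.$$

Put $F_j=\operatorname{soc}Y\cap\varpi^{j-1}Y$, which has dimension $y_j$. Put $d_j=\dim(J\cap F_j)-\dim(J\cap F_{j+1})$. Then $Y/J$ has shape $l_j=y_j-d_j$. The number of $J$ with given $(d_j)$ is
$$\prod_j\binom{y_j-y_{j+1}}{d_j}_q\,q^{d_j(y_{j+1}-\sum_{i>j}d_i)}.$$
By Birkhoff's count [Bi], the number of surjections from a module of shape $z$ onto one of shape $l$ is $\prod_jq^{z_jl_j}(q^{l_{j+1}-z_j};q)_{l_j-l_{j+1}}$. So if $\operatorname{coker}\phi$ has shape $z$,
$$\varphi_Y(\phi)=\sum_{y_{j+1}\le l_j\le y_j}\frac{\prod_{j=1}^{\ell}(-1)^{d_j}q^{\binom{d_j}2+d_j(y_{j+1}-a)+l_j(z_j-b)}\binom{y_j-y_{j+1}}{d_j}_q(q^{l_{j+1}-z_j};q)_{l_j-l_{j+1}}}{(q^{-a};q)_{y_1}\,(q^{-b};q)_{l_1}},$$
where $y_{\ell+1}=l_{\ell+1}=0$. The case $\ell=1$ is Delsarte's, and [Wa] treats Galois rings with $\ell=2$.

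### 7.3 Subgroups that are not summands

Let $A=(\mathbb Z/p^\ell)^n$, and let $B\le A$ have type $(\lambda_1,\dots,\lambda_n)$, with zero parts allowed. *The $\operatorname{Aut}A$-orbit of $B$ is multiplicity-free if and only if the $\lambda_i$ take at most two values.*

If the values are $a\ge b$, then $B=p^{\ell-a}x+p^{\ell-b}A$ for a summand $x$. So the orbit is an equivariant image of a Grassmannian, and Theorem A applies.

If there are at least three values, two of the subspaces $p^{j-1}B\cap A[p]$ are distinct, nonzero and proper. So the orbit maps onto a variety of two-step flags in $A[p]$. The stabilizer of such a flag has three orbits on lines. Hence the nontrivial constituent of the permutation representation on lines occurs at least twice.

## 8. Arbitrary extensions

The notation of this section is independent of the previous ones. Let $G$ be a finite group, $A$ any normal subgroup, $B$ any subgroup, and $\sigma$ an irreducible unitary representation of $B$. Put $H=G/A$, $C=A\cap B$ and $K=BA/A$. This is the general sub-extension in (P1).

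We recall Clifford's theorem [Is, Chs. 6 and 11]. For $\theta\in\widehat A$, let $G_\theta$ be its inertia group, and put $H_\theta=G_\theta/A$. Then $\theta$ extends to a unitary projective representation $\tilde\theta$ of $G_\theta$, whose normalized cocycle $\alpha_\theta$ is inflated from $H_\theta$. The irreducible representations of $G$ are, without repetition,
$$\pi(\theta,\tau)=\operatorname{Ind}_{G_\theta}^G(\tilde\theta\otimes\tau).$$
Here $\theta$ runs over representatives of the $G$-orbits in $\widehat A$, and $\tau$ runs over the irreducible $\alpha_\theta^{-1}$-representations of $H_\theta$.

For $g\in G$, write ${}^gB=gBg^{-1}$ and ${}^g\sigma(b)=\sigma(g^{-1}bg)$. Put $m_{\theta,g}=\operatorname{Hom}_{{}^gC}(\theta,{}^g\sigma)$. The formula
$$b\cdot T={}^g\sigma(b)\,T\,\tilde\theta(b)^{-1}\qquad(b\in G_\theta\cap{}^gB)$$
preserves this space and depends only on $b$ modulo ${}^gC$. So it defines an $\alpha_\theta^{-1}$-representation of $H_\theta\cap{}^gK$. Define
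$$\rho_\theta=\bigoplus_{g\in G_\theta\backslash G/B}\operatorname{Ind}_{H_\theta\cap{}^gK}^{H_\theta}m_{\theta,g}.$$

**Theorem C.**

1. The multiplicity of $\pi(\theta,\tau)$ in $\operatorname{Ind}_B^G\sigma$ equals the multiplicity of $\tau$ in $\rho_\theta$. So $\operatorname{Ind}_B^G\sigma$ is multiplicity-free if and only if every $\rho_\theta$ is.

2. Suppose $\pi=\pi(\theta,\tau)$ occurs once. Conjugate $(\theta,\tau)$ so that the contributing double coset is that of $1$. Choose a nonzero intertwiner $j:\tau|_{H_\theta\cap K}\to m_{\theta,1}$, and put $T(v\otimes v')=j(v')v$. Put $B_\theta=B\cap G_\theta$, and extend $\eta=\tilde\theta\otimes\tau$ by zero outside $G_\theta$. Then the operator-valued spherical function of $\pi$, that is, the compression of $\pi$ to its copy of $\sigma$, is
$$\Phi(x)=\frac{\dim\sigma}{[B:B_\theta]\operatorname{tr}(TT^*)}\sum_{b,b'\in B/B_\theta}\sigma(b)\,T\,\eta(b^{-1}xb')\,T^*\,\sigma(b')^{-1}.$$

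*Proof.* (1) By Mackey's intertwining theorem,
$$\operatorname{Hom}_G(\pi(\theta,\tau),\operatorname{Ind}_B^G\sigma)\cong\bigoplus_{g\in G_\theta\backslash G/B}\operatorname{Hom}_{G_\theta\cap{}^gB}(\tilde\theta\otimes\tau,{}^g\sigma).$$
The group ${}^gC$ acts trivially in $\tau$. So the tensor–hom adjunction identifies the $g$-th summand with $\operatorname{Hom}_{H_\theta\cap{}^gK}(\tau,m_{\theta,g})$. Frobenius reciprocity for twisted group algebras gives the claim.

(2) By the same adjunction, $T$ is a nonzero $B_\theta$-map from $\eta$ to $\sigma$. Let $\iota$ be the standard isometric inclusion of the space of $\eta$ in that of $\pi$. Then $\iota^*\pi(x)\iota=\eta(x)$ for all $x\in G$. The operator
$$\mathcal J=\sum_{b\in B/B_\theta}\pi(b)\,\iota\,T^*\sigma(b)^{-1}$$
is a well-defined $B$-map from $\sigma$ to $\pi$, and $\mathcal J^*\pi(x)\mathcal J$ is the double sum in the statement.

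At $x=1$ only the terms with $b=b'$ survive, so $\operatorname{tr}(\mathcal J^*\mathcal J)=[B:B_\theta]\operatorname{tr}(TT^*)$. By Schur's lemma, $\mathcal J^*\mathcal J$ is a scalar. Normalizing $\mathcal J$ to an isometry gives the formula. ∎

To recover the criterion of [CST], let $A$ be abelian, $G=H\ltimes A$, $B=K\ltimes C$ and $\sigma=1$. Take $\tilde\theta(h,a)=\theta(a)$ and choose the representatives $g$ in $H$. Each $m_{\theta,g}$ is then zero or trivial, so each nonzero summand of $\rho_\theta$ contains the trivial representation. Multiplicity-freeness therefore means that at most one summand is nonzero and that this summand is multiplicity-free. These are the two conditions of [CST].

The first condition is not necessary for general sub-extensions, even with $A$ abelian and $\sigma=1$. Let $Z$ be the subgroup of order $3$ in $S_3$. Take $G=S_3\times Z$ and $A=Z\times1$, and let $B$ be the diagonal copy of $Z$. Restriction from $S_3$ to $Z$ is multiplicity-free, so $(G,B)$ is a Gelfand pair. But $C=1$, and for $\theta\neq1$ both double cosets contribute to $\rho_\theta$.
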